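\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\Ri}{\operatorname{Ri}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\CC}{\mathbb{C}}

\title{Between modern and infinitely modern intervals of the Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval of the Tamari lattice is \emph{$k$-modern} if its first $k$ rises are intervals. For $k=0$, $1$ and $\infty$ these are all the intervals, the modern intervals and the infinitely modern intervals, which were counted by Chapoton and Rognerud. In this article we count the $k$-modern intervals, and the self-dual ones, for every $k$. For finite $k\geqslant 2$ we show that the generating function is algebraic of degree $2k$ and genus $\lfloor k/2\rfloor$, and that the three known cases are the only ones with a hypergeometric product formula. Finally, we find the asymptotic number of $k$-modern intervals of size $n$ when $k$ depends on $n$ in an arbitrary way. In particular, almost all of them are infinitely modern if and only if $k-\frac32\log_3n$ tends to $+\infty$.
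\end{abstract}

\section{Introduction}

Several families of intervals of the Tamari lattice $\Tam_n$ are counted by product formulas. Three of them are related by the \emph{rise}, an operation defined by Rognerud \cite{Rog} on the interval-posets of Châtel and Pons \cite{CP}. It adds one point and moves all the increasing relations one step to the right, and its result may fail to be a poset. An interval is \emph{modern} if its rise is an interval, and \emph{infinitely modern} if this is true of all its successive rises.

Let $a_{n,k}$ be the number of intervals of $\Tam_n$ whose first $k$ rises are intervals. We call these intervals \emph{$k$-modern}. It is known that
\[
a_{n,0}=\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!},\qquad
a_{n,1}=\frac{3\cdot 2^{n-1}(2n)!}{n!\,(n+2)!},\qquad
a_{n,\infty}=\frac{1}{2n+1}\binom{3n}{n}.
\]
The first formula is due to Chapoton \cite{Cha}. The second combines his enumeration of the new intervals with Rognerud's theorem that these are the rises of the modern ones. The third is Theorem $5.7$ of \cite{Rog}. Since then, Fang \cite{Fang} has related the new intervals to bipartite planar maps. The closest work to ours is that of Fang, Fusy and Nadeau \cite{FFN}. They found a bijection between Tamari intervals and the blossoming trees of Poulalhon and Schaeffer \cite{PS}, which proves the three formulas and counts the self-dual intervals in each case. To our knowledge, the numbers $a_{n,k}$ have not been determined for $2\leqslant k<\infty$.

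In the first part of the article we attach to an interval a word in three letters, which records its two canopies, and we cut this word into \emph{runs}. The runs decide how many rises are possible. Using the bijection of \cite{FFN}, we obtain in Theorem \ref{theo_runs} the generating function of all the intervals with an independent weight for each possible run. This refines the enumeration by number of occurrences of each letter, studied in \cite{FH,BCP,FFN}.

In the second part we deduce the value of $a_{n,k}$. Let $L=L_k(q)$ and $U=U_k(q)$ be the power series defined by
\begin{equation}\label{eq_LU}
(1-3q)L=1+\big(k-(k-1)q\big)q^{k+2}L^2,\qquad U=\frac{1+q^{k+2}L}{1-q},
\end{equation}
where the terms containing $q^{k+2}$ are omitted if $k=\infty$. We prove in Theorem \ref{theo_count} that, for all $n\geqslant 1$ and $0\leqslant k\leqslant\infty$,
\[
a_{n,k}=\frac{1}{n(2n+1)}\,[q^{n-1}]\,\big(3L+2qL'\big)\,U^{2n+1}.
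\]
The self-dual $k$-modern intervals are counted in Theorem \ref{theo_dual}. One may hope that the formula above simplifies to a product, as it does in the three known cases. Theorem \ref{theo_curve} shows that it does not: $a_{n+1,k}/a_{n,k}$ is a rational function of $n$ only for $k\in\{0,1,\infty\}$.

In the last section we describe the passage from finite to infinite $k$. For fixed finite $k$ we have $a_{n,k}\sim c_k\mu_k^nn^{-5/2}$, whereas $a_{n,\infty}$ has order $(27/4)^nn^{-3/2}$. The growth rates decrease strictly from $\mu_0=256/27$ and $\mu_1=8$, and
\[
\mu_k=\frac{27}{4}\Big(1+\frac{1+o(1)}{(2\cdot 3^k)^{2/3}}\Big)\qquad(k\to\infty).
\]
Theorem \ref{theo_asym} covers the whole range of the pairs $(n,k)$. It is governed by the parameter $\xi=3^{-k}(n/3)^{3/2}$. The estimate for fixed $k$ remains true as long as $\xi\to\infty$, and for bounded $\xi$ we have
\[
\frac{a_{n,k}}{a_{n,\infty}}\sim\sum_{m\geqslant0}\frac{\Gamma(3/2)}{m!\,\Gamma\big((m+3)/2\big)}\,\xi^m .
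\]

\section{Interval-posets, blossoming trees and conventions}

In this section we state the three results from the literature on Tamari intervals that we need. Throughout, $n\geqslant1$, and $[a,b]$ denotes an interval of integers.

An \emph{interval-poset} of size $n$ is a partial order $\lhd$ on $[1,n]$ such that, for every $i$, the set $\{j\ ;\ j\lhd i\}$ is an interval $[\ell_i,r_i]$. For $x<y$, a relation $x\lhd y$ is \emph{increasing} and a relation $y\lhd x$ is \emph{decreasing}. By Theorem $2.8$ of \cite{CP}, the interval-posets of size $n$ are in bijection with the intervals $[S,T]$ of $\Tam_n$. When the vertices of the binary trees are labelled in in-order, $r_i-i$ is the size of the right subtree of $i$ in $S$ and $i-\ell_i$ is the size of its left subtree in $T$. We identify intervals with interval-posets.

The \emph{dual} $P^*$ of $P$ is obtained by the relabelling $i\mapsto n+1-i$. It corresponds to the left/right symmetry of binary trees. We say that $P$ is \emph{self-dual} if $P^*=P$.

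The \emph{rise} $\Ri(P)$ is the reflexive relation on $[1,n+1]$ which has the same decreasing relations as $P$, and an increasing relation $x+1\lhd y+1$ for each increasing relation $x\lhd y$ of $P$.

\begin{lemma}[Rognerud]\label{lem_rise}
The rise of an interval-poset is an interval-poset if and only if there are no $x<y<z$ with $x\lhd y$ and $z\lhd y$.
\end{lemma}
\begin{proof}
This is Lemma $4.5$ of \cite{Rog}.
\end{proof}

It will be convenient to describe blossoming trees without a planar embedding. A \emph{biordered tree} is a finite tree with at least one edge, whose edges are oriented, together with a total order on the outgoing edges and a total order on the incoming edges at each vertex. These trees are considered up to isomorphism. They have no nontrivial automorphism. Indeed, an automorphism fixes a vertex since it cannot flip an edge, and then the orders force it to fix everything.

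To an interval-poset $P$ of size $n$ we associate the graph $B(P)$ with vertex set $[0,n]$ and edges
\[
e_i:\ \ell_i-1\longrightarrow r_i\qquad(1\leqslant i\leqslant n).
\]
At each vertex, the outgoing edges are ordered by increasing index and the incoming edges by decreasing index.

\begin{theorem}[Fang, Fusy, Nadeau]\label{theo_ffn}
The graph $B(P)$ is a tree. After forgetting the labels, the map $B$ is a bijection from the interval-posets of size $n$ to the biordered trees with $n$ edges.
\end{theorem}
\begin{proof}
This is the bijection $\Phi$ of Theorem $1.1$ of \cite{FFN}, constructed in Sections $2$ and $3$ of that article. We give the dictionary. In a bicolored blossoming tree, each edge has a blue half and a red half, and at each node two buds separate the blue half-edges from the red ones. Orient each edge from blue to red, and order the two groups at each node counterclockwise. This identifies bicolored blossoming trees with biordered trees.

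The tree $\Phi(P)$ is drawn with its nodes at the points $0,\dots,n$ of a horizontal line, and with its buds along this line. Its $i$-th edge consists of a blue upper arc from $\ell_i-1$ to $i-\frac12$ and a red lower arc from $i-\frac12$ to $r_i$. The arcs do not cross, so the counterclockwise order lists the arcs of each group by increasing length. This gives the orders of $B(P)$.
\end{proof}

The \emph{reverse} of a biordered tree is obtained by reversing all the edges and keeping the orders. It follows from the definitions that $p\mapsto n-p$ identifies $B(P^*)$ with the reverse of $B(P)$.

\section{Runs of an interval-poset}

\subsection{Runs and successive rises}

The \emph{word} $c_0c_1\cdots c_n$ of an interval-poset of size $n$ is defined by $c_0=\sD$, $c_n=\sI$ and, for $0<p<n$,
\[
c_p=\begin{cases}\sI&\text{if } p\lhd p+1,\\ \sD&\text{if } p+1\lhd p,\\ \sN&\text{otherwise.}\end{cases}
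\]
A \emph{run} is an occurrence of a factor $X\sN^jX'$ with $X,X'\in\{\sI,\sD\}$ and $j\geqslant0$. Its \emph{type} is $XX'$ and its \emph{gap} is $j$. Two consecutive runs share one letter.

\begin{definition}
Let $0\leqslant k\leqslant\infty$. An interval-poset $P$ is \emph{$k$-modern} if $\Ri^j(P)$ is an interval-poset for every integer $j$ with $1\leqslant j\leqslant k$.
\end{definition}

The next statement is a quantitative form of Lemma $5.2$ of \cite{Rog}, and is proved in the same way.

\begin{proposition}\label{prop_gap}
An interval-poset is $k$-modern if and only if all its runs of type $\sI\sD$ have gap at least $k$.
\end{proposition}
\begin{proof}
Let $I$ and $D$ be the sets of positions in $[1,n-1]$ of the letters $\sI$ and $\sD$. The configuration of Lemma \ref{lem_rise} occurs if and only if $y-1\lhd y$ and $y+1\lhd y$ for some $y$. So $\Ri(P)$ is an interval-poset if and only if $(I+1)\cap D=\emptyset$, and in this case its two sets are $I+1$ and $D$. By induction, $P$ is $k$-modern if and only if $(I+j)\cap D=\emptyset$ for all integers $1\leqslant j\leqslant k$. Among the pairs formed by an $\sI$ and a later $\sD$, a closest one is separated only by letters $\sN$. The result follows.
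\end{proof}

\subsection{Chains of a biordered tree}

At each vertex of a biordered tree that has both incoming and outgoing edges, let us join the first incoming edge to the first outgoing edge. This partitions the edges into directed paths, which we call \emph{chains}. The \emph{gap} of a chain is its number of inner vertices. Its \emph{type} $XX'$ is defined as follows.
\begin{itemize}
\item If the starting edge of the chain is the first outgoing edge at its tail, then $X=\sD$. Note that this tail is then a source. Otherwise, $X=\sI$.
\item If the ending edge of the chain is the first incoming edge at its head, then $X'=\sI$. This head is then a sink. Otherwise, $X'=\sD$.
\end{itemize}

\begin{lemma}\label{lem_chain}
The chains of $B(P)$ are the paths $e_{p+1},\dots,e_{p'}$, where $c_p\cdots c_{p'}$ is a run of $P$. The chain and the run have the same type and the same gap.
\end{lemma}
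\begin{proof}
An edge $e_i$ leaves $p$ if and only if $\ell_i=p+1$, and this implies $i\geqslant p+1$. If $c_p\neq\sI$, then $\ell_{p+1}=p+1$, so $e_{p+1}$ is the first outgoing edge at $p$. If $c_p=\sI$, no edge leaves $p$. This is clear for $p=n$, and for $p<n$ the relations $p\lhd p+1\lhd i$ would contradict $\ell_i=p+1$. It follows that $e_{p+1}$ is the first outgoing edge at its tail if and only if $c_p\neq\sI$.

By duality, $p$ has an incoming edge if and only if $c_p\neq\sD$, and then the first one is $e_p$. Also, $e_p$ is the first incoming edge at its head if and only if $c_p\neq\sD$. Hence the joined pairs are exactly the pairs $(e_p,e_{p+1})$ with $c_p=\sN$, and the types agree.
\end{proof}

For example, the interval-poset of size $4$ with relations $1\lhd2$ and $4\lhd3$ has word $\sD\sI\sN\sD\sI$. It is modern but not $2$-modern. The edges of its tree are $0\to1$, $0\to2$, $2\to4$ and $3\to4$, and the run $\sI\sN\sD$ is the chain $0\to2\to4$.

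\begin{remark}
The modern and infinitely modern intervals are characterized in \cite{FFN} by the absence of \emph{non-modern} edges and paths in the blossoming tree. Our chains of type $\sI\sD$ play the same role, and we claim no novelty for the idea of reading the rises on the tree. What matters here is that the chains partition the edges, so that the tree can be decomposed along them.
\end{remark}

\subsection{Decomposition along a chain}

We give to a run, or a chain, of type $XX'$ and gap $j$ an indeterminate weight $y_j^{XX'}$, and we set
\[
Y_{XX'}(q)=\sum_{j\geqslant0}y_j^{XX'}q^j.
\]
The weight of an interval-poset of size $n$ is $t^n$ times the product of the weights of its runs. Let $A(t)$ be the sum of the weights of all the interval-posets. By Theorem \ref{theo_ffn} and Lemma \ref{lem_chain}, it is also the generating function of the biordered trees. Since these have no automorphism, $M=tA'(t)$ counts the biordered trees with a marked edge.

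An \emph{outgoing branch} is a biordered tree with a distinguished leaf which is a source. It is weighted as a tree, except that the first letter of the type of the chain starting at this leaf is taken to be $\sI$. This is the type that the chain receives when the leaf is glued to a vertex of another tree, after an existing outgoing edge. \emph{Incoming branches} are defined dually. Let $u$ and $v$ be the generating functions of the possibly empty lists of outgoing and of incoming branches. Thus $1-1/u$ and $1-1/v$ count single branches. We set $q=tuv$.

\begin{lemma}\label{lem_decomp}
The generating function of the biordered trees with a marked chain of type $XX'$ and gap $j$ is $t\,y_j^{XX'}q^j\,\alpha_X\,\beta_{X'}$, where
\[
\alpha_{\sD}=u,\qquad \alpha_{\sI}=M,\qquad \beta_{\sI}=v,\qquad \beta_{\sD}=M.
\]
The generating function of the outgoing branches whose distinguished chain has type $\sI X'$ and gap $j$ is $t\,y_j^{\sI X'}q^j\beta_{X'}$, and dually for incoming branches.
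\end{lemma}
\begin{proof}
The chain itself has weight $t^{j+1}y_j^{XX'}$. At an inner vertex, its two edges come first in their orders. The other edges at this vertex, with the subtrees to which they lead, form a list of outgoing branches and a list of incoming branches. So the inner vertices contribute $(uv)^j$.

Let $e$ be the starting edge of the chain and $x$ its tail. If $X=\sD$, then $x$ is a source and $e$ is first at $x$, so the other edges at $x$ give a list of outgoing branches. If $X=\sI$, we delete $e$ and keep the component of $x$, in which we mark the outgoing edge that came just before $e$ at $x$. As $e$ was not first at $x$, the deletion changes neither the chains of this component nor their types. Conversely, any tree with a marked edge can be attached in this way, by inserting $e$ just after the marked edge at its tail. This gives the factor $\alpha_X$. The other end of the chain is treated dually.

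Every other chain lies in exactly one of these pieces, and the pieces can be chosen independently. For an outgoing branch the decomposition is the same, with no piece at the start.
\end{proof}

\begin{theorem}\label{theo_runs}
The series $u$, $v$ and $M=tA'(t)$ are the unique power series in $t$ such that, with $q=tuv$,
\begin{align*}
1-1/u&=t\big(Y_{\sI\sI}\,v+Y_{\sI\sD}\,M\big),\\
1-1/v&=t\big(Y_{\sD\sD}\,u+Y_{\sI\sD}\,M\big),\\
M&=t\big((qY_{\sD\sI})'\,uv+(qY_{\sD\sD})'\,uM+(qY_{\sI\sI})'\,vM+(qY_{\sI\sD})'\,M^2\big).
\end{align*}
Here the series $Y_{XX'}$ are evaluated at $q$, and the derivatives on the right are taken with respect to $q$. Moreover,
\[
A=t\big(Y_{\sD\sI}\,uv-Y_{\sI\sD}\,M^2\big).
\]
\end{theorem}
\begin{proof}
The first two equations are the statements of Lemma \ref{lem_decomp} on branches. For the third, to mark an edge is to mark a chain, of gap $j$ say, and one of its $j+1$ edges. All the right hand sides have a factor $t$, so the equations determine the coefficients recursively.

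The word of an interval-poset starts with $\sD$ and ends with $\sI$. Hence it has exactly one more run of type $\sD\sI$ than of type $\sI\sD$. So $A$ is the difference between the series of the trees with a marked chain of these two types.
\end{proof}

\section{Enumeration of the $k$-modern intervals}

From now on, $y_j^{\sI\sD}=0$ for $j<k$ and all the other weights are equal to $1$. By Proposition \ref{prop_gap}, the series $A$ becomes
\[
A_k(t)=\sum_{n\geqslant1}a_{n,k}t^n.
\]
We write $\kappa=k-(k-1)q$. The series $L$ and $U$ are those of \eqref{eq_LU}. When $k=\infty$, all the terms containing a factor $q^k$ are omitted.

\subsection{The counting formula}

\begin{theorem}\label{theo_count}
Let $0\leqslant k\leqslant\infty$, and let $q=q(t)$ be the power series such that $q=t\,U(q)^2$. Then
\[
A_k(t)=\frac{q-q^{k+3}L(q)^2}{1-q},\qquad A_k'(t)=U(q)^3L(q),
\]
and for every $n\geqslant1$ we have
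\begin{equation}\label{eq_coeff}
a_{n,k}=\frac{1}{n(2n+1)}\,[q^{n-1}]\,\big(3L+2qL'\big)\,U^{2n+1}.
\end{equation}
\end{theorem}
\begin{proof}
We apply Theorem \ref{theo_runs} with $Y_{\sI\sD}=q^k/(1-q)$, the three other series being $1/(1-q)$. By symmetry $u=v$, so $q=tu^2$. Define a series $\Lambda$ by $M=tu^3\Lambda$. The first equation reads $(u-1)(1-q)=q+tuq^kM$, that is
\begin{equation}\label{eq_u}
(1-q)u=1+q^{k+2}\Lambda.
\end{equation}
The third one reads $(1-q)^2M=t\big(u^2+2uM+(k+1-kq)q^kM^2\big)$. After division by $tu^2$ it becomes
\[
(1-q)^2u\Lambda=1+2q\Lambda+(k+1-kq)q^{k+2}\Lambda^2.
\]
By \eqref{eq_u}, the left hand side is $(1-q)(\Lambda+q^{k+2}\Lambda^2)$. Therefore $(1-3q)\Lambda=1+\kappa q^{k+2}\Lambda^2$. This equation has a unique power series solution, so $\Lambda=L(q)$ and $u=U(q)$. This gives the expression of $A_k'=M/t$. The expression of $A_k$ is the last formula of Theorem \ref{theo_runs}.

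Put $V=U^{2n+1}$. By Lagrange inversion,
\[
n\,a_{n,k}=[q^{n-1}]\,U^3L\cdot U^{2n-2}\Big(1-\frac{2qU'}{U}\Big)=[q^{n-1}]\Big(LV-\frac{2qLV'}{2n+1}\Big).
\]
Since $[q^{n-1}]\,qLV'=[q^{n-1}]\big((n-1)L-qL'\big)V$, we obtain \eqref{eq_coeff}.
\end{proof}

For $k=\infty$ we find $1+A_\infty=1/(1-q)=u$ and $u=1+tu^3$. This is the equation of the ternary trees, so we recover Theorem $5.7$ of \cite{Rog}. The first values of $a_{n,k}$ are the following.
\[
\begin{array}{c|rrrrrrrr}
k\backslash n&1&2&3&4&5&6&7&8\\\hline
0&1&3&13&68&399&2530&16965&118668\\
1&1&3&12&56&288&1584&9152&54912\\
2&1&3&12&55&274&1445&7945&45105\\
3&1&3&12&55&273&1429&7771&43497\\
\infty&1&3&12&55&273&1428&7752&43263
\end{array}
\]

\subsection{Self-dual intervals}

Let $s_{n,k}$ be the number of self-dual $k$-modern intervals of size $n$. For $k\in\{0,1,\infty\}$, these numbers were found in \cite{FFN} by counting the blossoming trees with a half-turn symmetry. We use the same symmetry.

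\begin{theorem}\label{theo_dual}
Let $0\leqslant k\leqslant\infty$, and let $z=z(t)$ be the power series such that $z=t\,U(z^2)$. Then
\[
1+\sum_{n\geqslant1}s_{n,k}t^n=\frac{1+z^{k+3}L(z^2)}{1-z}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{theo_ffn}, $P$ is self-dual if and only if $B(P)$ is isomorphic to its reverse. Such an isomorphism is unique, so it is the map $p\mapsto n-p$. It reverses the word of $P$ and exchanges $\sI$ and $\sD$. Hence it preserves exactly one run, the central one, and this run has type $\sD\sI$ or $\sI\sD$.

Decompose $B(P)$ along the corresponding chain as in Lemma \ref{lem_decomp}. If the gap is $j$, there are $2j+2$ pieces, and the symmetry matches them in pairs of mutually reverse pieces. Conversely, any choice of one piece in each pair gives a tree isomorphic to its reverse, with the given chain as its central chain. Reversal preserves the chains of type $\sI\sD$ and their gaps. So, writing $\hat u=u(t^2)$ and $\hat M=M(t^2)$, we have
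\[
\sum_{n\geqslant1}s_{n,k}t^n=\sum_{j\geqslant0}t^{j+1}\hat u^{\,j}\cdot\hat u+\sum_{j\geqslant k}t^{j+1}\hat u^{\,j}\cdot\hat M.
\]
Put $z=t\hat u$. Then $q(t^2)=z^2$, so $\hat u=U(z^2)$ and $t\hat M=z^3L(z^2)$. The result follows.
\end{proof}

\subsection{The curve of the $k$-modern intervals}

In this subsection $2\leqslant k<\infty$. Substituting $q^{k+2}L=(1-q)u-1$ in \eqref{eq_LU} and dividing by $(1-q)^2$, we get
\begin{equation}\label{eq_curve}
\kappa u^2-(2k+1)u+R=0,
\end{equation}
where
\[
R=\frac{q^{k+2}-(k+2)q+k+1}{(1-q)^2}=\sum_{j=0}^k(k+1-j)q^j.
\]
The discriminant $\Delta=(2k+1)^2-4\kappa R$ has degree $k+1$, and
\begin{equation}\label{eq_disc}
(1-q)^2\Delta=(1-3q)^2-4\kappa q^{k+2}.
\end{equation}
For example, $\Delta=4q^3-4q+1$ when $k=2$.

\begin{lemma}\label{lem_simple}
The polynomials $R$ and $\Delta$ have simple roots.
\end{lemma}
\begin{proof}
A multiple root of $q^{k+2}-(k+2)q+k+1$ satisfies $q^{k+1}=1$, and then $q=1$. As $R(1)\neq0$, the roots of $R$ are simple.

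The integer $\Delta(1)$ is odd, so it is not zero. Let $q\neq1$ be a multiple root of \eqref{eq_disc}. None of $q$, $1-3q$ and $\kappa$ vanishes, and logarithmic differentiation gives
\[
\frac{-6}{1-3q}=\frac{k+2}{q}-\frac{k-1}{\kappa},\qquad\text{that is}\qquad (q-1)\big(3(k^2-1)q-k(k+2)\big)=0.
\]
So $q$ is a rational number strictly between $1/3$ and $1$. The polynomial \eqref{eq_disc} has integer coefficients and constant term $1$, so $1/q$ is an integer. Thus $q=1/2$, which gives $(k-2)^2=7$. This is impossible.
\end{proof}

It follows that \eqref{eq_curve} is irreducible, and that its smooth projective model $\mathcal C$ has genus $\lfloor k/2\rfloor$. The function field of $\mathcal C$ is $\CC(q,u)$. It contains $t=q/u^2$ and, by Theorem \ref{theo_count}, the series $A_k$.

\begin{lemma}\label{lem_field}
The map $t:\mathcal C\to\mathbb P^1$ has degree $2k$. It has at least $3$ distinct zeros and at least $k$ distinct poles. Moreover, $\CC(t,A_k)=\CC(q,u)$.
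\end{lemma}
\begin{proof}
We list the zeros of $t$, together with the value of
\[
A_k'=u^3\big((1-q)u-1\big)/q^{k+2}.
\]
\begin{itemize}
\item Above $q=0$ there are two points, with $u=1$ and $u=(k+1)/k$. Both are simple zeros of $t$. At the first one, which we call $x_0$, we have $A_k'=a_{1,k}=1$. At the second one $A_k'$ has a pole.
\item At finite $q$, the function $u$ can have a pole only if $\kappa=0$. Above this value of $q$ there are two points, and $u$ has a simple pole at exactly one of them. This is a double zero of $t$ and a pole of $A_k'$.
\item Above $q=\infty$ we have $u^2\sim q^{k-1}/(k-1)$, so $t\sim(k-1)q^{2-k}$. Since $q$ has degree $2$ on $\mathcal C$, this gives zeros of total multiplicity $2(k-2)$. Here $A_k'\sim-q^{k-3}/(k-1)^2$, so for $k\geqslant3$ the value of $A_k'$ is $-1/4$ or $\infty$.
\end{itemize}
The degree of $t$ is therefore $2+2+2(k-2)=2k$, and there are at least three zeros. Each of the $k$ roots of $R$ gives a point with $u=0$ and $q\neq0$, which is a pole of $t$.

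The point $x_0$ is the only point at which $(t,A_k')=(0,1)$, and $t$ is unramified at $x_0$. So the map from $\mathcal C$ to the curve with function field $\CC(t,A_k')$ has a fibre reduced to one unramified point. Hence it has degree $1$. Since $A_k$ is algebraic over $\CC(t)$, we have $A_k'\in\CC(t,A_k)$, and the last statement follows.
\end{proof}

\begin{theorem}\label{theo_curve}
For $2\leqslant k<\infty$, the series $A_k$ is algebraic of degree $2k$ over $\CC(t)$, and the field $\CC(t,A_k)$ has genus $\lfloor k/2\rfloor$. The ratio $a_{n+1,k}/a_{n,k}$ agrees with a rational function of $n$ for all large $n$ if and only if $k\in\{0,1,\infty\}$.
\end{theorem}
\begin{proof}
The first statement follows from the two lemmas. For $k\in\{0,1,\infty\}$ the ratio is rational by the formulas recalled in the introduction.

Let $2\leqslant k<\infty$, and assume that $p_1(n)a_{n+1,k}=p_0(n)a_{n,k}$ for large $n$, with nonzero polynomials $p_0$ and $p_1$. Let $\vartheta=t\,d/dt$. Then $p_1(\vartheta-1)A_k-t\,p_0(\vartheta)A_k$ is a polynomial in $t$. The leading coefficient of this linear differential equation has the form $t^d(\alpha+\beta t)$. So there is a point $\rho\neq0,\infty$ such that $A_k$ has an analytic continuation along every path avoiding $0$, $\rho$ and $\infty$. As $A_k$ generates the function field of $\mathcal C$ over $\CC(t)$, the map $t$ is unramified outside the fibres of these three points. Let $N_0$, $N_\rho$ and $N_\infty$ be the cardinalities of these fibres. The Riemann--Hurwitz formula and Lemma \ref{lem_field} give
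\[
k-3\leqslant2\lfloor k/2\rfloor-2=2k-N_0-N_\rho-N_\infty\leqslant2k-3-1-k=k-4,
\]
which is a contradiction.
\end{proof}

\section{From modern to infinitely modern intervals}

In this section $k$ is finite. We apply the saddle point method to \eqref{eq_coeff}. For fixed $k$ this is classical (see Chapter VIII of \cite{FS}). The difficulty for large $k$ is that the saddle point approaches a singularity of $L$.

\subsection{The growth rates}

Let $C(x)=1+xC(x)^2$ be the Catalan series. By \eqref{eq_LU} we have
\[
L=\frac{C(g)}{1-3q},\qquad\text{where}\quad g=\frac{\kappa q^{k+2}}{(1-3q)^2}=\frac{q^{k+2}}{1-3q}\Big(k+\frac{(2k+1)q}{1-3q}\Big).
\]
Hence $g$, $L$, $U$ and
\[
K=q\,(3L+2qL')\,U
\]
have nonnegative coefficients. Let $\varrho_k$ be the point of $(0,1/3)$ where $g=1/4$. All these series converge for $|q|<\varrho_k$. When $q$ increases to $\varrho_k$, the function $U$ is bounded and $U'$ tends to infinity. So $qU'/U$ increases strictly from $0$ to $\infty$, and the function
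\[
h(q)=\log\frac{4\,U(q)^2}{27\,q}
\]
has a unique critical point $\tau_k$ in $(0,\varrho_k)$, which is its minimum. We set
\[
\mu_k=\frac{U(\tau_k)^2}{\tau_k},\qquad \sigma_k=\tau_k\sqrt{h''(\tau_k)},\qquad c_k=\frac{K(\tau_k)}{2\sigma_k\sqrt{2\pi}}.
\]
These numbers are positive, because $\sigma_k^2/2$ is the variance of the law with probability generating function $U(\tau_kx)/U(\tau_k)$. The next lemma describes $h$ and $K$ near $q=1/3$. We write $\delta=3^{-k-2}$.

\begin{lemma}\label{lem_local}
Consider a sequence of pairs $(k,s)$ with $s>0$, such that $k\to\infty$, $s\to0$ and $\delta/s^3\to\lambda\in[0,\infty)$. Put $q=(1-sz)/3$. Then, uniformly for $z$ in a compact subset of $\{\operatorname{Re}z>0\}$, we eventually have $|q|<\varrho_k$, and
\[
s^{-2}h(q)\longrightarrow\frac{3z^2}{4}+\frac{2\lambda}{z},\qquad s^2K(q)\longrightarrow\frac1{z^2}.
\]
\end{lemma}
\begin{proof}
On such a compact set we eventually have $1-3|q|\geqslant cs$ for a constant $c>0$. Since $\delta/s^3$ is bounded, $k\delta/s^2=O(k\delta^{1/3})$ tends to $0$. Therefore
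\[
|g(q)|\leqslant g(|q|)\leqslant\frac{(k+1)\delta}{c^2s^2}\longrightarrow0.
\]
This shows that $|q|<\varrho_k$ and that $sL(q)\to1/z$. The convergence is locally uniform, so we may differentiate it with respect to $z$, and we get $s^2L'(q)\to3/z^2$.

Let $w=q^{k+2}L(q)$. We have $s^{-2}w=(\delta/s^3)(1-sz)^{k+2}\,sL(q)$. As $|1-sz|\leqslant1$,
\[
\frac{\delta}{s^3}\,\big|(1-sz)^{k+2}-1\big|\leqslant\frac{(k+2)\delta|z|}{s^2}\longrightarrow0.
\]
Hence $s^{-2}w\to\lambda/z$. In particular $U(q)\to3/2$, and the limit of $s^2K$ follows. Finally $\frac{27}{4}q(1-q)^2=1-\frac34s^2z^2-\frac14s^3z^3$, so
\[
h(q)=2\log(1+w)-\log\Big(1-\frac34s^2z^2-\frac14s^3z^3\Big).
\]
This gives the limit of $s^{-2}h$.
\end{proof}

\begin{proposition}\label{prop_growth}
The sequence $(\mu_k)$ is strictly decreasing. When $k\to\infty$, we have
\[
\mu_k=\frac{27}{4}\Big(1+\frac{1+o(1)}{(2\cdot3^k)^{2/3}}\Big),\qquad \sigma_k^2\to\frac92,\qquad c_k\sim\frac{3\,(2\cdot3^k)^{2/3}}{8\sqrt\pi}.
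\]
\end{proposition}
\begin{proof}
For $k=0$ and $k=1$, Equation \eqref{eq_curve} is still valid and reads $q=(U-1)/U^2$ and $q=(U-1)(2-U)$. Minimizing $U^2/q$ gives $\mu_0=256/27$ and $\mu_1=8$.

Let $k\geqslant1$ and $q=\tau_k$. The number $w_k=q^{k+2}L_k(q)$ is the smaller of the two positive roots of $Q_k(w)=\kappa w^2-(1-3q)w+q^{k+2}$. As $\kappa\geqslant1$, we have $w_k^2<q^{k+2}$. Hence
\[
Q_{k+1}(w_k)=(1-q)(w_k^2-q^{k+2})<0.
\]
So $Q_{k+1}$ has two distinct real roots, which means that $q<\varrho_{k+1}$, and the smaller root is less than $w_k$. Thus $U_{k+1}(q)<U_k(q)$ and $\mu_{k+1}<\mu_k$.

Now apply Lemma \ref{lem_local} with $s=(4\delta/3)^{1/3}$, so that $\lambda=3/4$. The functions $H_k(z)=s^{-2}h((1-sz)/3)$ converge, with all their derivatives, to
\[
H(z)=\frac34\Big(z^2+\frac2z\Big).
\]
We have $H(1)=9/4$, $H'(1)=0$ and $H''(1)=9/2$. So $H_k$ has a real critical point $z_k\to1$, and by uniqueness $\tau_k=(1-sz_k)/3$. It follows that
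\[
h(\tau_k)\sim\tfrac94s^2=(2\cdot3^k)^{-2/3},\qquad \sigma_k^2=9\tau_k^2H_k''(z_k)\to\tfrac92,\qquad K(\tau_k)\sim s^{-2}.
\]
Since $\mu_k=\frac{27}4e^{h(\tau_k)}$, these are the three estimates.
\end{proof}

\subsection{The asymptotic number of $k$-modern intervals}

By \eqref{eq_coeff} and Cauchy's formula, for $0<r<\varrho_k$ we have
\begin{equation}\label{eq_cauchy}
n(2n+1)\,a_{n,k}=\frac1{2\pi}\int_{-\pi}^{\pi}K(q)\Big(\frac{U(q)^2}{q}\Big)^nd\theta,\qquad q=re^{i\theta}.
\end{equation}

\begin{lemma}\label{lem_dom}
For every $r_0>0$ there is $b>0$ such that, for all $k$, all $r\in[r_0,\varrho_k)$ and all $|\theta|\leqslant\pi$, the modulus of the integrand of \eqref{eq_cauchy} is at most $e^{-bn\theta^2}$ times its value at $\theta=0$.
\end{lemma}
\begin{proof}
The series $K$ and $(1-q)U$ have nonnegative coefficients. So $|K(q)|\leqslant K(r)$ and
\[
\frac{|U(q)|^2}{U(r)^2}\leqslant\frac{(1-r)^2}{|1-q|^2}\leqslant\frac1{1+2r_0(1-\cos\theta)}\leqslant e^{-b\theta^2}
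\]
for a suitable $b$ depending only on $r_0$.
\end{proof}

Let us introduce the entire function
\[
\Psi(\xi)=\sum_{m\geqslant0}\frac{\Gamma(3/2)}{m!\,\Gamma\big((m+3)/2\big)}\,\xi^m.
\]

\begin{theorem}\label{theo_asym}
Let $n\to\infty$, let $k=k(n)$ be any sequence of nonnegative integers, and put $\xi=3^{-k}(n/3)^{3/2}$.
\begin{enumerate}
\item If $\xi\to\infty$, then $a_{n,k}\sim c_k\,\mu_k^n\,n^{-5/2}$.
\item If $\xi$ is bounded, then $a_{n,k}\sim\Psi(\xi)\,a_{n,\infty}$.
\end{enumerate}
Both statements also hold along subsequences.
\end{theorem}
\begin{proof}
(1) By extracting subsequences, we may assume that $k$ is constant or that $k\to\infty$. In \eqref{eq_cauchy} take $r=\tau_k$ and $\theta=y/\sqrt n$, and divide the integrand by its value $K(\tau_k)\mu_k^n$ at $\theta=0$. The radii $\tau_k$ are bounded away from $0$, so by Lemma \ref{lem_dom} the quotient is dominated by $e^{-by^2}$. We claim that for fixed $y$ it tends to $e^{-\sigma^2y^2/2}$, where $\sigma=\lim\sigma_k$.

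If $k$ is constant, this is Taylor's formula at the critical point $\tau_k$. If $k\to\infty$, we use the notation $s$, $H_k$, $z_k$ of the proof of Proposition \ref{prop_growth}. We have $ns^2=\frac43(\xi/2)^{2/3}\to\infty$. The point $q=\tau_ke^{i\theta}$ corresponds to
\[
z=z_k-\frac{3\tau_k(e^{i\theta}-1)}{s}=z_k-\frac{iy}{s\sqrt n}\,(1+o(1)),
\]
which tends to $1$. So $K(q)/K(\tau_k)\to1$ by Lemma \ref{lem_local}. Since $H_k'(z_k)=0$ and $H_k''\to H''$ uniformly near $1$, we also have
\[
n\big(h(q)-h(\tau_k)\big)=ns^2\big(H_k(z)-H_k(z_k)\big)\longrightarrow-\tfrac94y^2.
\]
This proves the claim, as $\sigma^2=9/2$. By dominated convergence,
\[
n(2n+1)\,a_{n,k}\sim\frac{K(\tau_k)\,\mu_k^n}{\sigma_k\sqrt{2\pi n}},
\]
which is the first statement.

(2) Here $k\to\infty$, and we may assume that $\xi$ has a limit $\xi_0$. Take $s=2/\sqrt{3n}$. Then $ns^2=4/3$ and $\delta/s^3=3\xi/8$, so Lemma \ref{lem_local} applies with $\lambda=3\xi_0/8$. In \eqref{eq_cauchy} take $r=(1-s)/3$ and $\theta=sy$. For fixed $y$, the quantity $(1-3q)/s$ tends to $z=1-iy$, and
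\[
s^2K(q)\,e^{nh(q)}\longrightarrow z^{-2}\exp\big(z^2+\xi_0/z\big).
\]
By Lemma \ref{lem_dom}, the integrand, normalized in this way, is dominated by a constant times $e^{-4by^2/3}$. Therefore
\[
s\,n(2n+1)\Big(\frac4{27}\Big)^na_{n,k}\longrightarrow\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}z^{-2}\exp\big(z^2+\xi_0/z\big)\,dz.
\]
We expand $e^{\xi_0/z}$, which is legitimate since $|z|\geqslant1$ on the line of integration. The change of variable $\zeta=z^2$ and Hankel's formula give
\[
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}z^{-m-2}e^{z^2}dz=\frac1{2\,\Gamma\big((m+3)/2\big)}.
\]
So the limit is $\Psi(\xi_0)/\sqrt\pi$, and
\[
a_{n,k}\sim\Psi(\xi_0)\,\frac{\sqrt3}{4\sqrt\pi}\Big(\frac{27}4\Big)^nn^{-3/2}.
\]
By Stirling's formula, the factor that multiplies $\Psi(\xi_0)$ is equivalent to $a_{n,\infty}$.
\end{proof}

Every sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence to which one of the two statements applies. In particular, we can say how many rises have to be checked before almost all the remaining intervals are infinitely modern.

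\begin{corollary}
Let $n\to\infty$ and $k=k(n)$. The proportion of infinitely modern intervals among the $k$-modern intervals of $\Tam_n$ tends to $1$ if and only if $k-\frac32\log_3n\to+\infty$. It tends to $0$ if and only if $k-\frac32\log_3n\to-\infty$.
\end{corollary}
\begin{proof}
We have $\log_3\xi=\frac32\log_3n-k-\frac32$, so the two conditions mean $\xi\to0$ and $\xi\to\infty$. Along a subsequence on which $\xi\to\xi_0<\infty$, the proportion tends to $1/\Psi(\xi_0)$. This number is positive, and it is equal to $1$ only for $\xi_0=0$.

It remains to see that the proportion tends to $0$ when $\xi\to\infty$. Fix $x>0$. For large $n$ there is $k'\geqslant k$ with $x\leqslant3^{-k'}(n/3)^{3/2}<3x$. Since $a_{n,k}\geqslant a_{n,k'}$, Theorem \ref{theo_asym} shows that the upper limit of the proportion is at most $1/\Psi(x)$. This tends to $0$ when $x\to\infty$.
\end{proof}

\end{document}
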